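# R-Symmetry and Massless D-Branes in General Phase Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic metric and the category of massless D-branes at every phase limit of an abelian Calabi–Yau gauged linear sigma model. The number of moduli and the dimension are arbitrary, and the models include all complete intersections of nef divisors in toric varieties with torsion-free class group. Each phase selects a unique assignment of non-negative R-charges, whose fixed vacua form a nonempty complete intersection $B$. The limit is at infinite distance exactly when $\dim B>0$. The D-branes supported away from $B$ form the largest monodromy-invariant thick subcategory whose normalized central charges vanish in the limit. This subcategory is nonzero exactly in the pseudo-hybrid phases.

## 1 Introduction

The Fayet–Iliopoulos parameters of a gauged linear $\sigma$-model [1] are divided into cones, or phases, and each phase has a limit point in the moduli space. A few of these limits are large Calabi–Yau manifolds or Landau–Ginzburg orbifolds. In the others the space of vacua may be singular and reducible, and its classical size is a poor guide to the physics.

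Aspinwall and Plesser [2] probed such limits with D-branes. They computed the asymptotic periods from a monodromy ring and treated three one-parameter hybrids. Two of these, the *true hybrids*, are decompactifications at infinite distance. The third, a *pseudo-hybrid*, lies at finite distance, and they exhibited D-branes whose central charges vanish there. This leaves two questions. What decides the behavior of a general phase? And which D-branes, as objects rather than charges, become massless?

The purpose of this paper is to answer both. The non-negative R-charge assignments form a polytope, and a phase picks out one of its vertices. Let $n_0$ and $n_2$ be the numbers of fields of R-charge 0 and 2 at this vertex, and let $r$ be the rank of the gauge group. We find the following.

* The vacua fixed by this R-symmetry form a nonempty space $B$ of dimension $b=n_0-n_2-r$.
* Up to a Kähler transformation, $e^{-K}$ is asymptotic to the volume of $B$. The limit is at infinite distance if and only if $b>0$.
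* A D-brane supported away from $B$ has exponentially small normalized central charge. Every other D-brane generates, under monodromy, cones and summands, a 0-brane whose normalized central charge stays nonzero.

Decompactification and the appearance of massless D-branes are thus controlled by two independent conditions, $b>0$ and the existence of vacua outside $B$. Our inputs are the localization formulae for the hemisphere and the sphere. To pass from central charges to the masses of unstable objects we need hypotheses on stability conditions, which are stated in section 4.2.

Special cases have been studied before. The periods in geometric phases are analyzed in [3, 4], and the R-symmetry condition for a good hybrid is formulated in [5]. The sphere partition function was used to diagnose phases in [6]. Erkinger and Knapp [7, 8] evaluated it in the one-parameter pseudo-hybrids and observed that it splits according to the components of the vacuum. Addington and Aspinwall [9] proposed a monodromy criterion for masslessness and applied it to contractions of surfaces. Their idea of reading masses from grade shifts underlies section 4.2. Recently, light branes in the pseudo-hybrid of [2] were identified with an $SU(2)$ theory with seven flavors [10]. What we add is a statement for all phases, together with a proof that the list of massless D-branes is complete.

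In section 2 we bound the central charge of a D-brane in terms of its support. Section 3 constructs $B$ and computes the metric. Section 4 determines the massless D-branes, and section 5 gives examples.

## 2 D-Branes and Periods

### 2.1 The model

Let $G=(\mathbb C^*)^r$ act on fields $x_1,\dots,x_N$ with charges $Q_i\in\mathbb Z^r$, which span $\mathbb R^r$ and sum to zero. Let $W$ be an invariant superpotential with generic coefficients. We use half the usual R-charges, so that $W$ has weight 1, and we fix integer weights $\rho_i$ with this property. They extend $G$ to a torus $\Gamma=G\times\mathbb C^*$. Mixing with the gauge symmetry gives the assignments
$$\nu_i(s)=\rho_i+Q_i\cdot s,\qquad s\in\mathbb R^r. \tag{1}$$

Fix $\zeta$ in the interior of a phase. A point of $\mathbb C^N$ is semistable if $\zeta$ lies in the cone spanned by the charges of its nonzero coordinates. The semistable points modulo $G$ form a toric orbifold $Y$. The space of vacua is $X=\operatorname{Crit}(W)\subset Y$, which we take to be compact. We approach the limit along
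$$t=\tau\zeta+i\theta,\qquad \tau\to\infty .$$

We identify monomials with their exponent vectors $m\in\mathbb Z^N$ and make three assumptions.

**(A1)** There is an $s_+$ with $\nu_i(s_+)>0$ for all $i$.

**(A2)** We have $(1,\dots,1)=\sum_m c_m m$, summed over the monomials of $W$, with all $c_m>0$.

**(A3)** No decoupled summand has negative central charge. That is, if $W_1$ is a nonzero part of $W$ sharing no field with $W-W_1$, then the span of its monomials has dimension at least $2\sum\rho_i$, summed over the fields in $W_1$.

The first two are interior point conditions of the kind considered in [11], where compactness of $X$ is shown for reflexive data. The third excludes summands such as a bare mass term $px$.

We will use the following consequence of Bernstein's theorem [12]. Generic polynomials with Newton polytopes $\Delta_a$ have a common zero with all coordinates nonzero if and only if
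$$\dim\sum_{a\in S}\Delta_a\ \ge\ |S|\quad\text{for every set of indices } S. \tag{2}$$

Consider a Calabi–Yau complete intersection $\{g_a=0\}$ of nef Cartier divisors in a projective simplicial toric variety with torsion-free class group. Suppose it is nonempty, so that it meets the torus. Put $W=\sum P_ag_a$, with $\rho=1$ on the $P_a$ and $\rho=0$ on the other fields. Then all three assumptions hold:

* The charges of the other fields lie in an open half-space, which gives (A1).
* The polytope of a sum of nef divisors is the Minkowski sum of their polytopes, so the monomials of $W$ span the cone of invariant monomials. The vector $(1,\dots,1)$ is interior to this cone, which gives (A2).
* For a summand $\sum_{a\in S}P_ag_a$, (A3) is the inequality (2).

### 2.2 The category of D-branes

Let $\mathbf D$ be the category of $\Gamma$-equivariant matrix factorizations of $W$ on the semistable locus, modulo the locally contractible ones, with direct summands adjoined [2, 13, 14]. A $\Gamma$-equivariant coherent sheaf annihilated by $W$ defines an object of $\mathbf D$.

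We write $E(\psi)$ for the shift of gauge charges by $\psi\in\mathbb Z^r$. A unit shift of R-weight is $[2]$, so $x_i$ is a morphism $E\to E(Q_i)[2\rho_i]$. Monodromy around the limit point acts by $E\mapsto E(\psi)$ [13].

The *support* of $E$ is the set of points near which $E$ is not contractible. Equivalently, it is the set of points of $W^{-1}(0)$ at which the restriction of $E$ has nonzero cohomology. It is a closed, R-invariant subset of $X$, and it is empty only if $E=0$.

A subcategory is *thick* if it is closed under shifts, cones and summands. It is *invariant* if it is closed under monodromy.

### 2.3 Periods

For $s\in\mathbb R^r$ let $I(s)=\{i:\nu_i(s)\in\mathbb Z_{\le0}\}$, and let $F_s\subset Y$ be the locus where all fields outside $I(s)$ vanish. Put
$$\mathcal P=\{s:F_s\neq\emptyset\}.$$
A nonconstant invariant monomial has positive weight by (A1), so none can be formed from the fields in $I(s)$. Hence $F_s$ is a projective toric orbifold and $W|_{F_s}=0$.

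On $F_s$ write $\psi\cdot H=c_1(\mathcal O(\psi))$ and $D_i=Q_i\cdot H$. The class $\zeta\cdot H$ is ample. The element $e^{2\pi is}\in G$ acts trivially on $F_s$. Twisting the Chern character by it gives a map $\operatorname{ch}_s$, normalized so that
$$\operatorname{ch}_s\mathcal O(\psi)=e^{2\pi i\psi\cdot(s+H)} .$$
The restriction of a D-brane $E$ to $F_s$ is a two-periodic complex. We write $\operatorname{ch}_s(E)$ for $\operatorname{ch}_s$ of its even cohomology minus its odd cohomology. For a matrix factorization this equals $\operatorname{ch}_s$ of the even module minus the odd module.

The central charge is the hemisphere partition function [15, 16]. Its expansion in residues in the given phase is
$$Z_E(t)=\sum_{s\in\mathcal P}\int_{F_s}e^{t\cdot(s+H)}\operatorname{ch}_s(E)\prod_{i\in I(s)}D_i\ \prod_{i=1}^N\Gamma(\nu_i(s)+D_i). \tag{3}$$
Each factor $D_i$ cancels a pole before the integrand is expanded. Note that $Z_{E(\psi)}(t)=Z_E(t+2\pi i\psi)$.

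The Kähler potential is given by the sphere partition function [17, 18], whose expansion is
$$e^{-K}=\sum_{\substack{s,s'\in\mathcal P\\ s-s'\in\mathbb Z^r}}\int_{F_s\cap F_{s'}}e^{t\cdot(s+H)+\bar t\cdot(s'+H)}\prod_{i\in I(s)\cap I(s')}\!\!D_i\ \prod_{i=1}^N\frac{\Gamma(\nu_i(s)+D_i)}{\Gamma(1-\nu_i(s')-D_i)} . \tag{4}$$
We take (3) and (4) as definitions. Overall constants and constant shifts of $\theta$ will not matter.

For $s\in\mathcal P$ there is a set $J\subset I(s)$ whose charges form a basis, with $\zeta=\sum_{j\in J}\lambda_jQ_j$ and all $\lambda_j>0$. For any $s'$ we then have
$$\zeta\cdot(s'-s)=\sum_{j\in J}\lambda_j\bigl(\nu_j(s')-\nu_j(s)\bigr). \tag{5}$$

There are finitely many choices of $J$. So $\mathcal P$ lies in a lattice, and (5) with $s'=0$ gives $\zeta\cdot s\le C-c|s|$ on $\mathcal P$, with $c>0$. By Stirling's formula and the reflection formula, the relevant Taylor coefficients of the $i$th Gamma factor are bounded by $C^{1+|s|}(1+|\nu_i|)^{\nu_i}$. Since $\sum_i\nu_i$ is independent of $s$, the product of these bounds grows at most exponentially in $|s|$.

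Both series therefore converge for large $\tau$ and may be differentiated term by term. The terms with any given exponent dominate, by an exponential factor, the sum of those with smaller exponents.

### 2.4 Fixed points of the R-symmetry

Let $y\in Y$ be fixed by the R-symmetry. There is then a unique $s(y)$ such that $\nu_i(s(y))=0$ for all nonzero coordinates of $y$. Clearly $s(y)\in\mathcal P$.

Suppose that $y\in F_s$, and choose $J$ in (5) among the nonzero coordinates of $y$. We obtain
$$\zeta\cdot s\le\zeta\cdot s(y),\qquad\text{with equality only if } s=s(y). \tag{6}$$

The term $s$ in (3) vanishes unless $F_s$ meets $\operatorname{Supp}E$. The intersection is projective and R-invariant, so if it is nonempty it contains a fixed point, and (6) applies. Moreover, $\operatorname{ch}_s(E)$ is supported on this intersection. The term is therefore $e^{t\cdot s}$ times a polynomial in $t$ of degree at most $\dim(F_s\cap\operatorname{Supp}E)$.

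To test this bound, take a fixed point $y\in X$ and its skyscraper sheaf $\mathcal O_y$. Locally this is a Koszul factorization whose entries all vanish at $y$, so its support is $\{y\}$. Its restriction to $F_{s(y)}$ has the class of the point times the alternating sum of exterior powers of the conormal bundle. The term $s=s(y)$ in (3) is then a nonzero multiple of
$$e^{t\cdot s}\prod_{i\notin I(s)}\bigl(1-e^{-2\pi i\nu_i(s)}\bigr)\Gamma(\nu_i(s)).$$
We have proved

**Theorem 1.** *For $E\ne0$, let $\mu$ be the largest value of $\zeta\cdot s(y)$ over the fixed points $y\in\operatorname{Supp}E$. Then*
$$Z_E=O(\tau^ke^{\mu\tau}),$$
*where $k$ is the largest dimension of $F_s\cap\operatorname{Supp}E$ for $s\in\mathcal P$ with $\zeta\cdot s=\mu$. If $y\in X$ is fixed and no $\nu_i(s(y))$ is a positive integer, then $e^{-t\cdot s(y)}Z_{\mathcal O_y}$ tends to a nonzero constant.*

The eigenvalues of monodromy give exponents only modulo integers. Theorem 1 removes this ambiguity and ties the exponents to individual objects.

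## 3 Decompactifications

### 3.1 The base

Consider the set of non-negative R-charges,
$$\Pi=\{s:\nu_i(s)\ge0\text{ for all }i\}.$$
It is nonempty by (A1), and it is bounded because $\sum\nu_i$ is constant.

Let $s_*$ minimize $\zeta\cdot s$ on $\Pi$, and put $\nu_i^*=\nu_i(s_*)$. By Farkas' lemma, $\zeta$ lies in the cone of the $Q_i$ with $\nu^*_i=0$, so $s_*\in\mathcal P$. Equation (5) shows that any point of $\Pi\cap\mathcal P$ is the unique maximum of $\zeta\cdot s$ on $\mathcal P$. Thus $\Pi\cap\mathcal P=\{s_*\}$, and $s_*$ depends only on the phase.

By (A2) every field occurs in $W$, so $\nu_i^*\le1$. Divide the fields into sets $I_0$, $I_1$ and $I_f$ according to whether $\nu_i^*$ is 0, 1 or strictly in between. Call the fields in $I_1$ $p_a$. Then
$$W=\sum_{a\in I_1}p_af_a+\sum_{i\in I_f}x_iW_i, \tag{7}$$
where $f_a$ involves only the fields in $I_0$, and $W_i$ is homogeneous of weight $1-\nu_i^*>0$.

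Put $F=F_{s_*}$. The $W_i$ vanish on $F$, so
$$B:=X\cap F=\{f_a=0\text{ for all }a\in I_1\}\subset F .$$
The $f_a$ may have base points, and $B$ may be singular. We must show that $B$ is neither too large nor empty.

*The dimension.* Let $J\subset I_0$, and let $S$ be the set of $a$ for which $f_a$ vanishes identically when $x_j=0$ for all $j\in J$. Let $W_S=\sum_{a\in S}p_af_a$. Each monomial of $W_S$ contains exactly one $p_a$, to the first power, and at least one $x_j$ with $j\in J$. Hence (A2) gives
$$|S|=\sum_{m\in W_S}c_m\le\sum_mc_m\sum_{j\in J}m_j=|J|.$$
Consider the torus orbit in $F$ where precisely these $x_j$ vanish. The remaining $f_a$ are generic and have no base points on it. So $B$ meets this orbit in a set whose codimension in $F$ is at least $|J|+|I_1|-|S|\ge|I_1|$. Since $B$ is cut out by $|I_1|$ equations, it is empty or has pure codimension $|I_1|$.

*Nonemptiness.* Suppose that $B$ is empty, and let $\Delta_a$ be the Newton polytope of $p_af_a$. Then (2) fails. Choose a minimal $S$ for which it fails, and write $\Delta_{S'}=\sum_{a\in S'}\Delta_a$. We have $\dim\Delta_S=|S|-1$, while $\dim\Delta_{S'}\ge|S'|$ for all $S'\subsetneq S$.

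We claim that $\Delta_S$ has a lattice point $\delta'$ in its relative interior. On the projective toric variety of $\Delta_S$, the $f_a$ with $a\in S$ are $|S|$ generic members of base-point-free linear systems. They have no common zero, so their Koszul complex is exact.

The Koszul term labeled by $S'$ has cohomology only in degree $\dim\Delta_{S'}$, with a basis given by the relative interior lattice points of $\Delta_{S'}$ [19, Theorem 9.2.7]. In the hypercohomology spectral sequence this term lies in total degree $\dim\Delta_{S'}-|S'|$. The class $1\in H^0(\mathcal O)$ can only be killed from total degree $-1$, and only $S'=S$ lies there. This proves the claim.

Now put $\delta=\sum_{m\in W_S}c_mm$. The $c_m$ belonging to each $p_af_a$ sum to 1, so $\delta\in\Delta_S$. Compare $\delta$ with $\delta'$:

* If $x_i$ occurs in $W_S$, then $\delta'_i\ge1$ because $\delta'$ is interior, and $\delta_i\le1$ by (A2).
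* Otherwise $\delta_i=\delta'_i=0$.

So $\delta'-\delta$ has non-negative entries. Both vectors have weight $|S|$ under $\nu(s_+)$, and (A1) forces $\delta'=\delta$.

Thus $\delta_i=1$ for every field in $W_S$. Since all $c_m$ are positive, these fields occur nowhere else in $W$. Their weights sum to $\rho\cdot\delta=|S|$, while the monomials of $W_S$ span a space of dimension $|S|+\dim\Delta_S=2|S|-1$. This contradicts (A3). We therefore have

**Theorem 2.** *In every phase, $B$ is a nonempty complete intersection in $F$ of pure dimension*
$$b=|I_0|-|I_1|-r .$$

### 3.2 The metric

The largest exponent in (4) occurs only for $s=s'=s_*$. In this term each $p_a$ contributes
$$\frac{\Gamma(1+D_a)}{\Gamma(-D_a)}=-D_a\,\frac{\Gamma(1+D_a)}{\Gamma(1-D_a)} .$$
Since $f_a$ is a section of $\mathcal O(-Q_a)$, Theorem 2 identifies $\prod_a(-D_a)$ with the class of $B$. The term is therefore $e^{2\tau\zeta\cdot s_*}P(\tau)$, where
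$$P(\tau)=\int_Be^{2\tau\zeta\cdot H}\prod_{i\notin I_f}\frac{\Gamma(1+D_i)}{\Gamma(1-D_i)}\prod_{i\in I_f}\frac{\Gamma(\nu_i^*+D_i)}{\Gamma(1-\nu_i^*-D_i)} .$$
This is a polynomial with leading term
$$\frac{(2\tau)^b}{b!}\int_B(\zeta\cdot H)^b\ \prod_{i\in I_f}\frac{\Gamma(\nu^*_i)}{\Gamma(1-\nu^*_i)} . \tag{8}$$
The coefficient is positive, because $B$ is nonempty and $\zeta\cdot H$ is ample.

Put $t=w\zeta+i\theta$ with $\tau=\operatorname{Re}w$. The factor $e^{2\tau\zeta\cdot s_*}$ is a Kähler transformation and drops out of $g_{w\bar w}=\partial_w\partial_{\bar w}K$. This gives

**Theorem 3.** *For some $\epsilon>0$,*
$$e^{-K}=e^{2\tau\zeta\cdot s_*}\bigl(P(\tau)+O(e^{-\epsilon\tau})\bigr),$$
*where $P$ has leading term (8). If $b>0$, then $g_{w\bar w}=b/(4\tau^2)+O(\tau^{-3})$, and every ray into the phase limit has infinite length. If $b=0$, then $g_{w\bar w}=O(e^{-\epsilon\tau})$, and every such ray has finite length.*

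So $B$ is the part of $X$ that decompactifies, however large the rest of $X$ may look classically.

### 3.3 0-brane probes

As in [2], we measure masses by $e^{K/2}|Z|$ times the square root of the volume, so that 0-branes have finite mass. By Theorem 3 we may take the volume to be $P$. This amounts to using the normalized central charge
$$\widehat Z_E=e^{-t\cdot s_*}Z_E .$$
When $b=0$ the volume factor is just a constant.

We now construct a 0-brane at each point $y\in B$, including the singular points. Since $B$ is projective of dimension $b$, there are $G$-homogeneous polynomials $h_1,\dots,h_b$ in the fields of $I_0$ which cut out a finite subset of $B$ containing $y$. They are also $\Gamma$-homogeneous, as they have weight zero under $\nu^*$.

Using (7), let $\mathsf P$ be the tensor product of the rank one factorizations
$$\{f_a,p_a\},\qquad\{x_i,W_i\},\qquad\{h_j,0\},$$
with $a\in I_1$, $i\in I_f$ and $1\le j\le b$. Its support is the common zero set of all the entries, which is the chosen finite set.

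Choose homogeneous $u_1,u_2$ of equal degree in the fields of $I_0$, such that on this set $u_1$ is nonzero exactly at $y$, and $u_2$ is nonzero exactly at the other points. A homogeneous function vanishing on the support of a D-brane acts nilpotently on it. After taking powers we may thus assume that $u_1u_2=0$ on $\mathsf P$, while $u_1+u_2$ is invertible. The idempotent $u_1/(u_1+u_2)$ splits off a summand $\mathsf P_y$ supported at $y$.

On $F$ the entries $p_a$, $x_i$ and $W_i$ vanish, and $(f_a,h_j)$ is a regular sequence. So the cohomology of $\mathsf P_y|_F$ is the part of $\mathcal O_F/(f_a,h_j)$ at $y$, tensored with the exterior algebra of $\bigoplus_{i\in I_f}\mathcal O(-Q_i)$. If $\ell>0$ is the orbifold length of this part, then (3) gives
$$\lim_{\tau\to\infty}\widehat Z_{\mathsf P_y}=(2\pi i)^{\dim F}\,\ell\prod_{i\in I_f}\bigl(1-e^{-2\pi i\nu_i^*}\bigr)\Gamma(\nu_i^*)\ \ne\ 0 . \tag{9}$$

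Omitting $k$ of the $h_j$ gives a $2k$-brane with $|\widehat Z|\sim\tau^k$, by the same computation.

## 4 Massless D-Branes

### 4.1 The massless category

Define
$$\mathbf M=\{E\in\mathbf D:\operatorname{Supp}E\cap B=\emptyset\}.$$
This is a thick invariant subcategory. A fixed point $y\in X\setminus B$ has $s(y)\neq s_*$, and hence $\zeta\cdot s(y)<\zeta\cdot s_*$. By Theorem 1, $\widehat Z_E$ decays exponentially for all $E\in\mathbf M$.

Vanishing of the central charge of a single object says little, since $E\oplus E[1]$ always has charge zero. The right question concerns thick invariant subcategories. Let $\mathbf N$ be one, and suppose that it contains an object $E$ with $y\in\operatorname{Supp}E\cap B$. We will show that $\mathsf P_y\in\mathbf N$. The argument is an equivariant version of one step in the classification of thick subcategories by supports [20, 21].

Every $\Gamma$-equivariant coherent sheaf has a finite resolution by sums of line bundles $\mathcal O(\psi)$ with shifted R-weights. So $\mathbf N$ is closed under derived tensor product with such sheaves.

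Since $y$ is fixed by the R-symmetry, $\mathcal O_y$ is such a sheaf. For any D-brane $E'$, the product $E'\otimes\mathcal O_y$ is a complex of representations of the stabilizer of $y$ in $\Gamma$. This group is diagonalizable, so the complex splits into its cohomology:
$$E'\otimes\mathcal O_y\cong\bigoplus_\alpha\mathcal O_y(\psi_\alpha)[k_\alpha]. \tag{10}$$
For $E'=E$ the sum is nonempty. Hence $\mathcal O_y\in\mathbf N$.

Next choose $\Gamma$-homogeneous polynomials $v_1,\dots,v_l$ whose common zero set in $Y$ is $\{y\}$. They act nilpotently on $\mathsf P_y$. For large $n$, $\mathsf P_y$ is therefore a summand of its tensor product with the Koszul complex $K(v_1^n,\dots,v_l^n)$.

This Koszul complex has cohomology supported at $y$, so it is built from twists of $\mathcal O_y$ by finitely many cones. Applying (10) with $E'=\mathsf P_y$ shows that the tensor product lies in $\mathbf N$. Thus $\mathsf P_y\in\mathbf N$.

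It remains to decide when $\mathbf M$ is zero. This is certainly so if $X=B$. Otherwise take $z\in X\setminus B$. Let $U\subset Y$ be the open set of points that remain semistable when all fields outside $I_0$ are set to zero. It is a vector bundle over $F$, and the R-symmetry $\nu^*$ scales its fibres with positive weights.

Flow $z$ in the expanding direction. As $X$ is compact, the flow has a limit $y$, which is a fixed point. If $y$ were in $U$, then $z$ would be in $U\setminus F$, and its orbit would leave every compact subset of $U$. So $y\notin U$, and $\mathcal O_y$ is a nonzero object of $\mathbf M$.

Following [2, 5], call a phase a *true hybrid* if there is one assignment $\nu(s)$ under which all fields with expectation values are neutral, and a *pseudo-hybrid* otherwise. Calabi–Yau and Landau–Ginzburg phases count as true hybrids here. Since $B$ is nonempty, such an $s$ must equal $s_*$. So a phase is a true hybrid exactly when $X=B$. Together with (9), this proves

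**Theorem 4.** *In every phase, $\mathbf M$ is the largest thick invariant subcategory of $\mathbf D$ on which $\widehat Z$ tends to zero. The decay is exponential on $\mathbf M$, and any thick invariant subcategory not contained in $\mathbf M$ contains a 0-brane $\mathsf P_y$. The category $\mathbf M$ is nonzero if and only if the phase is a pseudo-hybrid.*

### 4.2 Stability

The mass of an unstable object is the sum of the masses of its decay products. To discuss this, suppose that for all $\theta$ and all large $\tau$ we are given a Bridgeland stability condition $\sigma_t$ [22] with central charge $Z(t)$. Suppose also that the family is compatible with monodromy. That is, $E(\psi)$ is $\sigma_t$-semistable of phase $\phi$ exactly when $E$ is $\sigma_{t+2\pi i\psi}$-semistable of phase $\phi$.

If $E$ has Harder–Narasimhan factors $A_j$ of phases $\phi_j$, put
$$m_t(E)=\sum_j|\widehat Z_{A_j}|,\qquad m^\pm_t(E)=\sum_j|\widehat Z_{A_j}|\,e^{\pm(\phi_j-\theta\cdot s_*/\pi)} .$$
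The exponents in $m^\pm_t$ are the phases of the normalized central charges. Call $E$ *massless* if $m_t(E)\to0$ for every $\theta$.

Ikeda [23, Proposition 3.3] proved that, for any real $c$, the sum $\sum_j|Z_{A_j}|e^{c\phi_j}$ of the middle term of an exact triangle is at most the sum of those of the other two terms. So $m_t$ and $m_t^\pm$ obey this triangle inequality. They are also additive on direct sums.

It follows that the massless objects form a thick invariant subcategory. Since $|\widehat Z_E|\le m_t(E)$, Theorem 4 shows that they all lie in $\mathbf M$. Conversely, an object of $\mathbf M$ that is semistable near the limit has $m_t=|\widehat Z|$, and so it is massless.

An unstable object of $\mathbf M$ might still decay into heavy pieces whose central charges cancel. To exclude this we need control on the growth of masses. Call the family *tame* if for each $E$ and each sign there is a $k\ge0$ such that
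$$\Lambda^\pm(E)=\sup_\theta\ \limsup_{\tau\to\infty}\ \tau^{-k}m_t^\pm(E)$$
is finite, and is nonzero if $k>0$. This asks that masses grow like powers of $\tau$, uniformly in the $B$-field, as the normalized periods do. It holds, for example, if $m_t^\pm(E)$ has a finite limit independent of $\theta$ for every $E$.

Let $E\in\mathbf M$. The fields outside $I_0$ have no common zero on $\operatorname{Supp}E$, so for every $n\ge1$
$$E\otimes K(x_i^n:i\notin I_0)=0. \tag{11}$$
This is a relation in the monodromy ring of [2], lifted to objects with their homological grading retained.

Let $S$ range over the nonempty sets of fields outside $I_0$, and write $Q_S$, $\rho_S$ and $\nu_S^*$ for sums over $S$. By (11), $E$ is an iterated extension of the objects
$$E(-nQ_S)[-2n\rho_S+|S|-1].$$
Using the dual Koszul complex, it is also an iterated extension of the objects
$$E(nQ_S)[2n\rho_S-|S|+1].$$

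Compatibility with monodromy gives
$$m_t^\pm\bigl(E(\psi)[l]\bigr)=e^{\pm(l+2\psi\cdot s_*)}\,m^\pm_{t+2\pi i\psi}(E).$$
Apply the triangle inequality to the first extension for $m^+$ and to the second for $m^-$. We obtain
$$m_t^\pm(E)\le\sum_Se^{|S|-1-2n\nu_S^*}\;m^\pm_{t\mp2\pi inQ_S}(E).$$

Every $\nu^*_S$ is positive, so for large $n$ the coefficients sum to less than $\frac12$. In a tame family this gives $\Lambda^\pm(E)\le\frac12\Lambda^\pm(E)$. Hence $\Lambda^\pm(E)=0$, and so $k=0$. Finally $2m_t\le m_t^++m_t^-$, so $E$ is massless. We have

**Theorem 5.** *For any family of stability conditions with central charge (3) that is compatible with monodromy, every massless object lies in $\mathbf M$, and every object of $\mathbf M$ that is semistable near the limit is massless. If the family is tame, the massless objects are exactly the objects of $\mathbf M$.*

## 5 Examples

### 5.1 Complete intersections in $\mathbb P^n$

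Take a smooth Calabi–Yau intersection of hypersurfaces $g_a=0$ of degrees $d_a\ge2$. Let $c_d$ be the number of equations of degree $d$, and let $d_+$ be the largest degree. The R-charges are $s$ for the coordinates and $1-d_as$ for $P_a$. Thus $\Pi=[0,1/d_+]$.

For $\zeta=-1$, the vacua form the weighted projective space with coordinates $P_a$. Its fixed loci are spaces $C_d\cong\mathbb P^{c_d-1}$, on which $s=1/d$, and $B=C_{d_+}$. Hence:

* The limit is at infinite distance exactly when the largest degree is repeated.
* $\mathbf M$ is nonzero exactly when the degrees are not all equal.

Put $z=e^t$. If $P_a$ vanishes on $\operatorname{Supp}E$ whenever $d_a>d$, then Theorem 1 gives
$$Z_E=O\bigl(|z|^{1/d}\,|\log z|^{c_d-1}\bigr).$$
The exponent $1/d$ is attained by the points of $C_d$. For degrees $(3,3)$, $(2,2,2,2)$ and $(3,2,2)$ we find $b=1$, $3$ and $0$, in agreement with [2].

Any point with $P_a\neq0$ for some $d_a=d_+$ flows to $B$. So $\mathbf M$ consists of the D-branes supported where all these $P_a$ vanish. Such a D-brane is a summand of its product with a Koszul complex on powers of these $P_a$. As in section 4.1, it follows that $\mathbf M$ is generated by the factorizations pushed forward from this locus.

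These are the factorizations for the Fano variety cut out by the equations of lower degree. They form the orthogonal complement of a collection of line bundles in its derived category [24]. For $(3,2,2)$ this is the derived category of a $\mathbb P^1$ with seven $\mathbb Z_2$ points [25], which contains the moving family of [2] and the fourteen spinor branes of [10]. Theorems 4 and 5 show that nothing outside the thick subcategory generated by this orbifold curve can become massless.

### 5.2 A two-parameter model

Consider the fields and charges

| $P_1$ | $P_2$ | $x_1,\dots,x_4$ | $e$ | $y_1,y_2$ |
|---|---|---|---|---|
| $(-3,0)$ | $(-2,0)$ | $(1,0)$ | $(1,-2)$ | $(0,1)$ |

with $W=P_1g_1+P_2g_2$. The geometric phase is the resolved intersection of degrees $(6,4)$ in $\mathbb P^5_{\{1,1,2,2,2,2\}}$, a K3-fibred threefold. The polytope $\Pi$ is the triangle $0\le2s_2\le s_1\le\frac13$. There are four phases:

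| Cone spanned by | $s_*$ | $b$ | Fixed vacua outside $B$ |
|---|---|---|---|
| $(1,0),\ (0,1)$ | $(0,0)$ | 3 | none |
| $(1,-2),\ (1,0)$ | $(0,0)$ | 3 | none |
| $(0,1),\ (-1,0)$ | $(\frac13,0)$ | 1 | a $\mathbb P^1$ with $s=(\frac12,0)$ |
| $(-1,0),\ (1,-2)$ | $(\frac13,\frac16)$ | 0 | a point with $s=(\frac12,\frac14)$ |

In the third phase $X=\{x_i=e=0\}=\mathbb P^1_{\{3,2\}}\times\mathbb P^1$. Both factors are classically large, but only the second decompactifies. The category $\mathbf M$ consists of the D-branes on the curve $P_1=0$, and they satisfy
$$\widehat Z=O(\tau e^{-|\zeta_1|\tau/6}).$$
This is a pseudo-hybrid at infinite distance. The fourth phase is a pseudo-hybrid at finite distance. Along with the first phase and the Landau–Ginzburg point of the quintic, these realize all four combinations of the two conditions.

## 6 Discussion

Every phase contains an open set $U$ with the form of a good hybrid, namely a vector bundle over a compact base with positive R-charges along the fibre. A pseudo-hybrid is a phase in which the vacua in $U$ are not compact. They run off along the fibres, and $Y\setminus U$ supplies their limit points. The massless category consists of the D-branes supported on this added locus. The distance to the limit depends only on the dimension of the vacua in the zero section, and it is found by linear programming.

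We have not constructed the stability conditions of section 4.2 or proved that they are tame. Theorems 1–4 do not depend on either. Nor have we determined which objects of $\mathbf M$ are stable, which is needed to identify the spacetime field theory at a given limit, as was done in [10] for one example. Finally, Theorem 3 concerns rays in the interior of a phase. Along a wall, $\zeta\cdot s$ may be minimized on a whole face of $\Pi$, and it would be interesting to find the corresponding replacement for $B$.

## References

[1] E. Witten, *Phases of N=2 Theories in Two Dimensions*, hep-th/9301042.

[2] P. S. Aspinwall and M. R. Plesser, *Decompactifications and Massless D-Branes in Hybrid Models*, arXiv:0909.0252.

[3] S. Hosono, B. H. Lian and S.-T. Yau, *Maximal Degeneracy Points of GKZ Systems*, alg-geom/9603014.

[4] J. Stienstra, *Resonant Hypergeometric Systems and Mirror Symmetry*, alg-geom/9711002.

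[5] M. Bertolini, I. V. Melnikov and M. R. Plesser, *Hybrid Conformal Field Theories*, arXiv:1307.7063.

[6] J. Halverson, V. Kumar and D. R. Morrison, *New Methods for Characterizing Phases of 2D Supersymmetric Gauge Theories*, arXiv:1305.3278.

[7] D. Erkinger and J. Knapp, *Refined Swampland Distance Conjecture and Exotic Hybrid Calabi–Yaus*, arXiv:1905.05225.

[8] D. Erkinger and J. Knapp, *Sphere Partition Function of Calabi–Yau GLSMs*, arXiv:2008.03089.

[9] N. Addington and P. S. Aspinwall, *Categories of Massless D-Branes and del Pezzo Surfaces*, arXiv:1305.5767.

[10] S. Alexandrov, S. Feyzbakhsh, A. Klemm, B. Pioline and T. Schimannek, *Pushing the Boundaries: New MSW Invariants for Compact Calabi–Yau Threefolds*, arXiv:2612.02600, section 4 and references therein.

[11] P. S. Aspinwall and M. R. Plesser, *General Mirror Pairs for Gauged Linear Sigma Models*, arXiv:1507.00301.

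[12] A. G. Khovanskii, *Newton Polytopes and Irreducible Components of Complete Intersections*, Izv. Math. **80** (2016) 263–284.

[13] M. Herbst, K. Hori and D. Page, *Phases of N=2 Theories in 1+1 Dimensions with Boundary*, arXiv:0803.2045.

[14] A. Polishchuk and A. Vaintrob, *Matrix Factorizations and Singularity Categories for Stacks*, arXiv:1011.4544.

[15] K. Hori and M. Romo, *Exact Results in Two-Dimensional (2,2) Supersymmetric Gauge Theories with Boundary*, arXiv:1308.2438.

[16] K. Aleshkin and C.-C. M. Liu, *Higgs–Coulomb Correspondence and Wall-Crossing in Abelian GLSMs*, arXiv:2301.01266.

[17] F. Benini and S. Cremonesi, arXiv:1206.2356; N. Doroud, J. Gomis, B. Le Floch and S. Lee, arXiv:1206.2606.

[18] H. Jockers, V. Kumar, J. M. Lapan, D. R. Morrison and M. Romo, arXiv:1208.6244; J. Gomis and S. Lee, arXiv:1210.6022.

[19] D. A. Cox, J. B. Little and H. K. Schenck, *Toric Varieties*, AMS, 2011.

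[20] R. Takahashi, *Classifying Thick Subcategories of the Stable Category of Cohen–Macaulay Modules*, Adv. Math. **225** (2010) 2076–2116.

[21] Y. Hirano, *Relative Singular Locus and Balmer Spectrum of Matrix Factorizations*, arXiv:1701.02573.

[22] T. Bridgeland, *Stability Conditions on Triangulated Categories*, Ann. Math. **166** (2007) 317–345.

[23] A. Ikeda, *Mass Growth of Objects and Categorical Entropy*, arXiv:1612.00995.

[24] M. Ballard, D. Favero and L. Katzarkov, *Variation of Geometric Invariant Theory Quotients and Derived Categories*, arXiv:1203.6643.

[25] A. Kuznetsov, *Derived Categories of Quadric Fibrations and Intersections of Quadrics*, math/0510670.
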